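\documentclass[journal, onecolumn]{IEEEtran}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}

\begin{document}

\title{On the Minimum Length of Sequential Locally Repairable Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the shortest length $n$ of a code of dimension $k$ in which
any $t$ erased symbols can be recovered one after another, each from
at most $r$ available symbols. For general $t$, the optimal rate of
such codes was known for linear codes with $r\geq 3$.

We first prove that
$n\geq k+\sum_{j=1}^t\max\{1,k/r^{\lceil j/2\rceil}\}$ for all
$r\geq2$, all $t$ and all $k$. The bound holds for nonlinear codes
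over any alphabet, and also under functional repair. We then construct
linear codes, over every finite field, whose length is this bound
rounded up, for every $k\geq 6r^t$. So the minimum length is determined
exactly in this range, and the rate conjecture of Song, Cai and Yuen is
settled in the remaining case $r=2$. Finally, we show that for $t\geq3$
every code of optimal rate, linear or not, yields a graph of girth
greater than $t$, and hence a binary linear code with the same
parameters. In particular, for $t=5$ and $k=r^3$ the bound is attained
if and only if there is a projective plane of order $r$.
\end{abstract}

\section{Introduction}
A locally repairable code (LRC) \cite{Gopalan12} lets a distributed
storage system rebuild a failed node by reading at most $r$ other
nodes. When several nodes fail together, they can be rebuilt in turn,
so that each repaired node is available as a helper for the later
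ones. This sequential approach was introduced in \cite{Prakash14}. A
code of length $n$ and dimension $k$ that handles any $t$ erasures in
this way is called an $(n,k,r,t)$-SLRC (sequential locally repairable
code). The basic question is how small $n$ can be, given $k$, $r$ and
$t$.

For linear codes, Prakash, Lalitha and Kumar \cite{Prakash14} proved
$k/n\leq r/(r+2)$ for $t=2$, and Song, Cai and Yuen \cite{SCY} proved
$k/n\leq (r/(r+1))^2$ for $t=3$. The latter authors conjectured that
for all $r\geq2$ and all $t$ there is an achievable bound of the form
\begin{align}\label{eq-conj}
\frac kn\leq\Big(1+\sum_{i=1}^{\mu}\frac{a_i}{r^i}\Big)^{-1},
\qquad \mu=\lceil\log_rk\rceil,
\end{align}
with nonnegative integers $a_i$ of sum $t$. The case $t=4$ was treated
in \cite{BPK4}. The strongest result to date is that of Balaji, Kini
and Kumar \cite{BKK}. They showed that for \emph{linear} codes with
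$r\geq3$,
\begin{align}\label{eq-rate}
\frac kn\leq\frac1{1+\sigma_t},\qquad\text{where }\
\sigma_t=\sum_{j=1}^t\frac1{r^{\lceil j/2\rceil}}
=\frac1r+\frac1r+\frac1{r^2}+\frac1{r^2}+\cdots,
\end{align}
and that binary codes attain \eqref{eq-rate} for certain values of
$k$. This leaves open the case $r=2$, $t\geq5$, the rate of nonlinear
codes and of codes with functional repair, and the minimum length for
a prescribed dimension when $t\geq4$.

\subsection{Our Contribution}
Our first result (Theorem \ref{thm-bound}) is the bound
\begin{align}\label{eq-main}
n\geq k+\sum_{j=1}^t\max\Big\{1,\ \frac{k}{r^{\lceil j/2\rceil}}\Big\}.
\end{align}
It holds for all $r\geq2$, $t\geq1$ and $k>0$, over any alphabet,
without linearity, and under functional repair. It implies
\eqref{eq-rate} in this generality, and its right side is strictly
larger than $(1+\sigma_t)k$ when $k<r^{\lceil t/2\rceil}$. The proof
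starts from the minimal repair graph of \cite{SY,SCY} and counts its
vertices by a weighting argument that treats all $r$ and $t$ at once.

Our second result (Theorem \ref{thm-constr}) is a matching
construction for every large dimension. Together, the two results show
that for $r,t\geq2$ and every integer $k\geq6r^t$, the minimum length
of an SLRC is exactly
\begin{align}\label{eq-exact}
n=k+\lceil\sigma_tk\rceil,
\end{align}
whatever the alphabet. So in this range neither a large alphabet, nor
nonlinearity, nor functional repair saves a single symbol over binary
linear codes.

A threshold exponential in $t$ is necessary, because
\eqref{eq-exact} fails for all $k\leq r^{\lfloor t/2\rfloor}/2$. We do
not determine the minimum length for all $k$ below our threshold, and
our third result (Theorem \ref{thm-eq}) explains the difficulty. For
$t\geq3$, an SLRC over some alphabet meets \eqref{eq-rate} with
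equality if and only if a certain graph of girth greater than $t$
exists. Consequently, a formula for all $k$ would decide for which
orders there is a finite projective plane.

\subsection{Related Work}
Song and Yuen \cite{SY} introduced repair graphs and linear SLRCs with
functional repair. For $t\in\{2,3\}$ they proved bounds equivalent to
$n\geq k+\lceil\sigma_tk\rceil$, and gave matching constructions when
$k$ is at least about $r^2$. For binary linear codes with $t=3$ and
small $k$, a further bound is given in \cite{BPK3}; it is sometimes
stronger than \eqref{eq-main}. Nonlinear LRCs for one erasure are
studied in \cite{FY}, and product constructions of nonbinary SLRCs in
\cite{Baghban}.

Graphs of large girth were used for local repair in \cite{RMV}. The
arrangement of trees in our construction comes from \cite{BKK,BKK18},
and the levels in Section III generalize the layers into which
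\cite{BKK} divides a parity check matrix. The rate-optimal codes of
\cite{BKK18} have length of order $(r+2)^{5t/4+7/4}$ for suitable
parameters. We obtain length less than $18r^t$ for all $r,t\geq2$, by
adapting the edge switching method of Erd\H{o}s and Sachs \cite{ES}.
For $r\geq3$, the structure of rate-optimal linear codes, and the
connection between binary ones and Moore graphs, were found in
\cite{BKK}. That paper raises the possibility that nonbinary
rate-optimal codes are shorter. Theorem \ref{thm-eq} rules this out for
$t\geq3$.

\subsection{Organization}
Section II gives the definitions and recalls minimal repair graphs.
Section III proves \eqref{eq-main}. Section IV presents an example, and
Section V the general construction. Section VI characterizes the
parameters of rate-optimal codes, and Section VII concludes the paper.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$ and $\overline E=[n]\setminus E$. The
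restriction of a code $\mathcal C$ to the coordinates in $A$ is
$\mathcal C|_A$. Throughout, $r\geq2$ and
$$h=\lfloor t/2\rfloor,\qquad h'=\lceil t/2\rceil,\qquad
b(\ell)=\sum_{i=1}^{\ell}r^{-i},\qquad \theta=r^{-h}+r^{-h'},$$
with $b(0)=\sigma_0=0$. We will often use the identities
\begin{align}\label{eq-id}
r\,b(\ell)=1+b(\ell-1),\qquad \sigma_t=b(h)+b(h'),\qquad
(r-1)\sigma_t=2-\theta.
\end{align}
The girth of an undirected graph is the length of its shortest cycle.
Loops and pairs of parallel edges count as cycles of length $1$ and
$2$.

\section{Preliminary}

\subsection{Sequential Locally Repairable Codes}
Let $Q$ be an alphabet of size $q\geq2$. A code of length $n$ is a set
$\mathcal C\subseteq Q^n$, and its dimension is $k=\log_q|\mathcal C|$.
We assume $k>0$. A \emph{recovering set} of $i\in[n]$ is a set
$R\subseteq[n]\setminus\{i\}$ with $1\leq|R|\leq r$ such that any two
codewords that agree on $R$ also agree at $i$.

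\begin{defn}\label{def-slrc}
A code $\mathcal C$ is \emph{$(E,r)$-recoverable} if $E$ has an
ordering $i_1,\dots,i_{|E|}$ in which every $i_j$ has a recovering set
$R_j\subseteq\overline E\cup\{i_1,\dots,i_{j-1}\}$. A code of length
$n$ and dimension $k$ is an \emph{$(n,k,r,t)$-SLRC} if it is
$(E,r)$-recoverable whenever $|E|\leq t$.
\end{defn}

Two distinct codewords of an SLRC differ in at least $t+1$ positions.
Under functional repair, the new symbols need not equal the lost ones,
so the code may change at each repair. The next definition is that of
\cite{SY}, with linearity removed.

\begin{defn}\label{def-func}
A \emph{functional $(n,k,r,t)$-SLRC} is a nonempty family $\mathcal F$
of codes of dimension $k$ in $Q^n$ with the following property. For
every $\mathcal C\in\mathcal F$ and every $E$ with $|E|\leq t$, some
$(E,r)$-recoverable $\mathcal C'\in\mathcal F$ satisfies
$\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$.
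\end{defn}

An SLRC is the same as a functional SLRC with one member.

\subsection{Repair Graphs and Their Checks}
Let $G$ be a directed acyclic graph. We call its vertices
\emph{symbols}, and write $\In(i)$ for the set of in-neighbors of $i$.
The symbol $i$ is a \emph{source} if $\In(i)=\emptyset$, and is
\emph{inner} otherwise. Let $S$ be the set of sources. For a set $E$ of
symbols, $\Out(E)$ is the set of symbols outside $E$ that have an
in-neighbor in $E$.

Each inner symbol $i$ defines a \emph{check} $c_i=\{i\}\cup\In(i)$.
These sets are distinct because $G$ is acyclic. Let $N(E)$ be the set
of checks that meet $E$, and let $N(v)=N(\{v\})$. The check $c_i$ meets
$E$ exactly when $i\in E\setminus S$ or $i\in\Out(E)$. Hence
\begin{align}\label{eq-N}
|N(E)|=|E|-|E\cap S|+|\Out(E)|.
\end{align}

\begin{defn}
A nonempty directed acyclic graph is an \emph{$(r,t)$-graph} if all
its in-degrees are at most $r$ and
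\begin{align}\label{eq-hall}
|N(E)|\geq|E|\quad\text{for every set $E$ of at most $t$ symbols.}
\end{align}
\end{defn}

A \emph{repair graph} of $\mathcal C$ is a directed acyclic graph on
$[n]$ in which $\In(i)$ is a recovering set of $i$ for every inner
$i$. The graph without edges is an example. A \emph{minimal repair
graph} of a functional SLRC is one with the fewest sources among all
repair graphs of all its members. The following lemma is due to
\cite{SY,SCY} for linear codes. We include the argument to show that it
needs no linearity.

\begin{lem}\label{lem-mrg}
A minimal repair graph $G$ of a functional $(n,k,r,t)$-SLRC is an
$(r,t)$-graph with at least $k$ sources.
\end{lem}
\begin{IEEEproof}
Let $G$ be a repair graph of the member $\mathcal C$. By induction
along a topological order, a codeword is determined by its values on
$S$. So $|S|\geq k$.

Let $|E|\leq t$. Take $\mathcal C'$ as in Definition \ref{def-func},
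and take $i_j$ and $R_j$ for $\mathcal C'$ as in Definition
\ref{def-slrc}. Form $G'$ from $G$ by deleting all edges that enter
$E\cup\Out(E)$, and then making $R_j$ the set of in-neighbors of $i_j$
for each $j$. Listing $\overline E$ in a topological order of $G$,
followed by $i_1,i_2,\dots$, shows that $G'$ is acyclic. An inner
symbol of $G'$ in $\overline E$ has the same in-neighbors as in $G$,
and they all lie in $\overline E$. They form a recovering set in
$\mathcal C'$, because
$\mathcal C'|_{\overline E}=\mathcal C|_{\overline E}$. So $G'$ is a
repair graph of $\mathcal C'$. Its set of sources is
$(S\setminus E)\cup\Out(E)$, so minimality gives
$|\Out(E)|\geq|E\cap S|$. Now \eqref{eq-hall} follows from
\eqref{eq-N}.
\end{IEEEproof}

\section{A Lower Bound on the Code Length}
By Lemma \ref{lem-mrg}, it is enough to bound from below the number of
inner symbols of an $(r,t)$-graph. In Subsections A and B, we fix
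$t\geq1$ and an $(r,t)$-graph $G$ with $\delta$ sources and $m$ inner
symbols. It has $m$ checks, each of size at most $r+1$.

\subsection{Levels of the Checks}
We give each check $c$ a \emph{level} $\ell(c)$ by the following
procedure. At first all checks are unmarked. Suppose that a symbol $v$
lies in exactly one unmarked check $c$, and that the number
\begin{align}\label{eq-level}
1+\sum_{c'\in N(v)\setminus\{c\}}\ell(c')
\end{align}
is at most $h$. Then we mark $c$, let $\ell(c)$ be the number
\eqref{eq-level}, and call $v$ the \emph{pivot} $p(c)$ of $c$. We
repeat this step, in any order, for as long as possible. At the end,
every check that is still unmarked gets level $h'$.

All levels lie between $1$ and $h'$. Once $v$ has become a pivot, all
checks containing it are marked. So distinct marked checks have
distinct pivots.

\begin{lem}\label{lem-nonpivot}
If $v$ is not a pivot, then $\sum_{c\in N(v)}\ell(c)\geq t$.
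\end{lem}
\begin{IEEEproof}
We distinguish three cases.

Case 1: $v$ lies in at least two unmarked checks. Then the sum is at
least $2h'\geq t$.

Case 2: $v$ lies in exactly one unmarked check. Since the procedure has
stopped, the number \eqref{eq-level} is at least $h+1$. So the sum is
at least $h+h'=t$.

Case 3: all checks in $N(v)$ are marked. For marked checks $c$, define
in the order of marking
$$A(c)=\{p(c)\}\cup\bigcup_{c'\in N(p(c))\setminus\{c\}}A(c').$$
By induction, $A(c)$ consists of at most $\ell(c)$ pivots, and every
check that meets $A(c)$ is marked and has its pivot in $A(c)$. Let
$E=\{v\}\cup\bigcup_{c\in N(v)}A(c)$. Every check in $N(E)$ has its
pivot in $E\setminus\{v\}$, so $|N(E)|\leq|E|-1$. By \eqref{eq-hall},
$|E|\geq t+1$. On the other hand,
$|E|\leq1+\sum_{c\in N(v)}\ell(c)$.
\end{IEEEproof}

We also need two properties of the function $b$.

\begin{lem}\label{lem-b}
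Let $\ell_1,\dots,\ell_w$ be positive integers.
\begin{itemize}
\item[1)] $\sum_ib(\ell_i)\geq b(\sum_i\ell_i)$, with strict inequality
if $w\geq2$.
\item[2)] If all $\ell_i\leq h'$ and $\sum_i\ell_i\geq t$, then
$\sum_ib(\ell_i)\geq\sigma_t$. For $t\geq2$, equality requires $w=2$
and $\{\ell_1,\ell_2\}=\{h,h'\}$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
1) This follows from $b(x+y)=b(x)+r^{-x}b(y)$.

2) Expand $\sum_ib(\ell_i)$ into its $\sum_i\ell_i\geq t$ terms. The
term $r^{-j}$ occurs $w_j=|\{i:\ell_i\geq j\}|$ times, where
$w_1\geq w_2\geq\cdots$ and $w_j=0$ for $j>h'$. We claim that
$$w_1+\dots+w_j\geq\min\{2j,t\}\qquad(1\leq j\leq h').$$
This is clear if $w_j\geq2$. If $w_j\leq1$, the left side is at least
$t-(h'-j)=h+j$, which is at least $2j$ for $j\leq h$ and equals $t$ for
$j=h'$.

By the claim, for each $i\leq t$ the $i$th largest term is at least
$r^{-\lceil i/2\rceil}$. So the sum is at least $\sigma_t$. In case of
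equality, the terms are exactly the $t$ terms of $\sigma_t$. For
$t\geq2$ this gives $w=w_1=2$ and $\ell_1+\ell_2=t$, and hence
$\{\ell_1,\ell_2\}=\{h,h'\}$.
\end{IEEEproof}

\subsection{Counting the Checks}
The next lemma is the key step. Its second part will be used in Section
VI.

\begin{lem}\label{lem-count}
We have $m\geq\sigma_t\delta$. If $t\geq2$ and $m=\sigma_t\delta$, then
the following hold.
\begin{itemize}
\item[1)] Every check has exactly $r+1$ symbols. If $t$ is even, every
check is marked.
\item[2)] Every pivot lies in at most two checks.
\item[3)] Every other symbol lies in exactly two checks, of levels $h$
and $h'$.
\end{itemize}
\end{lem}
\begin{IEEEproof}
Each check $c$ sends weight to its symbols. If $c$ is marked, it sends
$\sigma_t-b(\ell(c)-1)$ to its pivot and $b(\ell(c))$ to each of its
other symbols. If $c$ is unmarked, it sends $b(\ell(c))=b(h')$ to each
of its symbols.

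By \eqref{eq-id}, a marked check sends in total at most
$$\sigma_t-b(\ell(c)-1)+r\,b(\ell(c))=1+\sigma_t,$$
and an unmarked check sends at most
\begin{align}\label{eq-unmarked}
(r+1)b(h')=1+b(h'-1)+b(h')\leq1+\sigma_t.
\end{align}

Now consider what a symbol $v$ receives. If $v=p(c)$, it receives
$$\sigma_t-b(\ell(c)-1)+\sum_{c'\in N(v)\setminus\{c\}}b(\ell(c')).$$
The levels in the last sum add up to $\ell(c)-1$, so this is at least
$\sigma_t$ by 1) of Lemma \ref{lem-b}. If $v$ is not a pivot, it
receives $\sum_{c\in N(v)}b(\ell(c))$. This is at least $\sigma_t$ by
Lemma \ref{lem-nonpivot} and 2) of Lemma \ref{lem-b}. Comparing the
totals, we get
$$\sigma_t(m+\delta)\leq(1+\sigma_t)m,$$
that is, $m\geq\sigma_t\delta$.

If $m=\sigma_t\delta$, every check sends exactly $1+\sigma_t$ and every
symbol receives exactly $\sigma_t$. The first fact gives 1), since the
inequality in \eqref{eq-unmarked} is strict for even $t$. The second
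gives 2) and 3), by the equality conditions in Lemma \ref{lem-b}.
\end{IEEEproof}

\subsection{The Bound for $(n,k,r,t)$-SLRC}
For small $k$ we can do better by first deleting some symbols.

\begin{lem}\label{lem-delete}
Let $t\geq1$. Every $(r,t)$-graph has an inner symbol whose deletion
leaves an $(r,t-1)$-graph with the same sources.
\end{lem}
\begin{IEEEproof}
By \eqref{eq-hall} there is at least one check, and so at least one
inner symbol. Let $i$ be the last inner symbol in a topological order.
It has no out-neighbor. So $c_i$ is the only check containing $i$, and
deleting $i$ removes $c_i$ and changes no other check. Let $E$ be a set
of at most $t-1$ remaining symbols. Then $E\cup\{i\}$ meets at least
$|E|+1$ of the original checks, so $E$ meets at least $|E|$ of the
remaining ones.
\end{IEEEproof}

We now come to the main theorem of this section.

\begin{thm}\label{thm-bound}
Let $r\geq2$ and $t\geq1$. Every functional $(n,k,r,t)$-SLRC, and in
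particular every $(n,k,r,t)$-SLRC, satisfies
$$n\geq k+\sum_{j=1}^t\max\Big\{1,\ \frac{k}{r^{\lceil j/2\rceil}}\Big\}
\geq(1+\sigma_t)k.$$
\end{thm}
\begin{IEEEproof}
By Lemma \ref{lem-mrg}, there is an $(r,t)$-graph with $\delta\geq k$
sources and $n-\delta$ inner symbols. Let $0\leq u\leq t$. Applying
Lemma \ref{lem-delete} $t-u$ times, we obtain an $(r,u)$-graph with
$\delta$ sources and $n-\delta-(t-u)$ inner symbols. The latter number
is at least $\sigma_u\delta$, by Lemma \ref{lem-count} if $u\geq1$ and
trivially if $u=0$. Hence
\begin{align}\label{eq-u}
n\geq k+\sigma_uk+(t-u)\qquad(0\leq u\leq t).
\end{align}
Now let $u$ be the number of $j\in[t]$ with
$k\geq r^{\lceil j/2\rceil}$.
\end{IEEEproof}

\begin{rem}\label{rem-bound}
We note three consequences.
\begin{itemize}
\item[1)] Let $k>1$ and $\mu=\lceil\log_rk\rceil$. Since
$1\geq k/r^{\mu}$, the theorem gives \eqref{eq-conj} for every such
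$k$, where $a_i$ is the number of $j\in[t]$ with
$\min\{\lceil j/2\rceil,\mu\}=i$. For $\mu\geq h'$ this is
\eqref{eq-rate}, which is achievable by Theorem \ref{thm-constr} below.
\item[2)] If $t\geq2$ and $k\leq r^h/2$, then $\theta k\leq1$, and
\eqref{eq-u} with $u=t-2$ gives
$n-k\geq\sigma_tk+2-\theta k>\lceil\sigma_tk\rceil$. So
\eqref{eq-exact} fails for these $k$.
\item[3)] The bound is new even for $t=3$. For $k=5$ and $r=3$ it gives
$n\geq10$, while \cite{SY,SCY} give $n\geq9$. The bound $n\geq10$ was
proved for binary linear codes in \cite{BPK3}, where a code of length
$10$ is also given.
\end{itemize}
\end{rem}

\section{An Example of an Optimal SLRC}
Our codes are defined by graphs through the following known
observation \cite{RMV,BKK}.

\begin{lem}\label{lem-graphcode}
Let $\Gamma$ be a graph of girth at least $t+1$ with $n$ edges and
$n-k+1$ vertices, where $k\geq1$. Suppose that all vertices, except
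possibly one called $\infty$, have degree between $2$ and $r+1$. Then
there is an $(n,k,r,t)$-SLRC over every alphabet, and a linear one over
every finite field.
\end{lem}
\begin{IEEEproof}
Identify $Q$ with $\mathbb Z_q$ or with the given field, and orient the
edges arbitrarily. Consider the assignments of elements of $Q$ to the
edges such that, at every vertex other than $\infty$, the incoming and
outgoing values have equal sums. These are $n-k$ homogeneous equations,
so they have at least $q^k$ solutions. Let $\mathcal C$ consist of
$q^k$ solutions, chosen to form a subspace in the case of a field.

A nonempty set $E$ of at most $t$ edges is a forest. So at least two
vertices meet exactly one edge of $E$, and one of them is not $\infty$.
The equation at this vertex recovers that edge from at most $r$ edges
outside $E$. We remove the edge from $E$ and repeat.
\end{IEEEproof}

Let $r=2$ and $t=4$, so that $\sigma_t=3/2$. The Petersen graph has the
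$2$-subsets of $[5]$ as vertices, with disjoint subsets adjacent. It is
cubic, of girth $5$, with $10$ vertices and $15$ edges. It gives a
$(15,6,2,4)$-SLRC, which meets Theorem \ref{thm-bound} with equality.

For $k=7$ the theorem requires $n\geq18$. Subdivide the edges
$\{12,34\}$ and $\{13,24\}$ and join the two new vertices. No end of
one of these edges is adjacent to an end of the other, so a cycle
through the added edge has length at least $5$. We get a cubic graph of
girth at least $5$ with $12$ vertices and $18$ edges, and hence an
optimal $(18,7,2,4)$-SLRC. Seen from any vertex $\infty$, this graph
consists of three trees with two layers each, two further vertices, and
edges joining them. The general construction has the same shape.

\section{Construction of SLRCs of Minimum Length}
In this section we show that Theorem \ref{thm-bound} is exact for all
large $k$.

\begin{thm}\label{thm-constr}
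Let $r,t\geq2$, and let $k$ be an integer with
\begin{align}\label{eq-thr}
k\geq\frac{2(r+1)}{r-1}\,r^t,
\end{align}
which holds in particular if $k\geq6r^t$. Then for
$n=k+\lceil\sigma_tk\rceil$ there is an $(n,k,r,t)$-SLRC over every
alphabet, and a linear one over every finite field. No SLRC or
functional SLRC with the same $k,r,t$ is shorter.
\end{thm}

\begin{rem}
For $k=6r^t$ the number $\sigma_tk$ is an integer less than $2k$. So
the rate \eqref{eq-rate} is attained by a binary linear code of length
less than $18r^t$.
\end{rem}

The rest of this section proves the theorem. Let
$$m=\lceil\sigma_tk\rceil,\qquad a=\lfloor\theta k\rfloor,\qquad
B=1+r+\dots+r^{h-1}=r^hb(h).$$
If $t$ is even, then $\theta=2r^{-h}$ and
$aB\leq2k\,b(h)=\sigma_tk\leq m$. If $t$ is odd, then
$\theta=(r+1)r^{-h-1}$, and \eqref{eq-id} gives
\begin{align}\label{eq-odd}
aB+\frac{a\,r^h}{r+1}\leq k\,\frac{(r+1)b(h)+1}{r}=\sigma_tk\leq m.
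\end{align}
So $aB\leq m$ in both cases.

Let $F$ be the forest on $m$ vertices that consists of $a$ complete
$r$-ary trees with $h$ layers each, and $m-aB$ isolated vertices. Each
tree has $B$ vertices. We call the vertices in the last layer of a tree
\emph{bottom} vertices, and the $m-aB$ additional vertices \emph{outer}
vertices. Give each bottom vertex $r$ \emph{ports} and each outer
vertex $r+1$ ports. A port is a place where one more edge may be
attached. The total number of ports is
$$P=a\,r^h+(r+1)(m-aB).$$
We want to add $L=k+m-aB\geq k$ edges between ports.

\begin{lem}\label{lem-ports}
We have $0\leq P-2L\leq r-2$. There are two disjoint sets of $L$ ports
each, called left and right ports, such that if $t$ is odd, all right
ports are at outer vertices.
\end{lem}
\begin{IEEEproof}
Since $r^h=(r-1)B+1$, we have, by \eqref{eq-id},
$$P-2L=a+(r-1)m-2k=(r-1)(m-\sigma_tk)-(\theta k-a).$$
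This is an integer strictly between $-1$ and $r-1$, which proves the
first statement. If $t$ is odd, \eqref{eq-odd} says that at least
$P/2\geq L$ ports are at outer vertices. We choose the right ports
first, and then the left ports among the rest.
\end{IEEEproof}

Matching a left port with a right port adds an edge, called a
\emph{link}, between the vertices that carry them. The next proof uses
the switching idea of \cite{ES}.

\begin{lem}\label{lem-match}
There is a perfect matching between the left and right ports such that
$F$ together with the $L$ links has girth at least $t+1$.
\end{lem}
\begin{IEEEproof}
Among all matchings for which the resulting graph $H$ has girth at
least $t+1$, choose a largest one. The empty matching qualifies, since
$F$ is a forest. Suppose that the chosen matching is not perfect. Then
there are an unmatched left port at some vertex $u$ and an unmatched
right port at some vertex $v$. Let $d$ denote distance in $H$.

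All degrees in $H$ are at most $r+1$, and those of $u$ and $v$ are at
most $r$. So at most $(r^t-1)/(r-1)$ vertices are within distance $t-1$
of $u$, and the same holds for $v$. Exclude every right port that lies
within distance $t-1$ of $u$, and every right port that is matched to a
left port within distance $t-1$ of $v$. By \eqref{eq-thr}, the number
of excluded ports is at most
$$2(r+1)\frac{r^t-1}{r-1}<k\leq L.$$
So some right port is not excluded. Let $y$ be its vertex, so that
$d(u,y)\geq t$.

Case 1: this port is unmatched. Then we can add the link $uy$ without
creating a cycle of length at most $t$.

Case 2: it is matched to a left port at a vertex $x$. Then
$d(v,x)\geq t$. Replace the link $xy$ by the two links $uy$ and $xv$. A
cycle that uses exactly one new link has length at least $t+1$. A cycle
that uses both also contains two paths of $H-xy$. Either these join $x$
to $y$ and $u$ to $v$, or they join $u$ to $x$ and $v$ to $y$. In the
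first situation, the path from $x$ to $y$ has length at least $t$, by
the girth of $H$. In the second, both paths have length at least $t-1$,
because $x$ and $y$ are adjacent in $H$. So the cycle has length at
least $t+1$.

In both cases we obtain a larger matching, which is a contradiction.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm-constr}]
Take the graph from Lemma \ref{lem-match} and add a vertex $\infty$
joined to the $a$ roots. The resulting graph $\Gamma$ has $m+1$
vertices and $aB+L=k+m=n$ edges. At most $r-2$ ports are unused, so
every vertex other than $\infty$ has degree between $3$ and $r+1$.

Cycles that avoid $\infty$ have length at least $t+1$ by Lemma
\ref{lem-match}. A cycle through $\infty$ enters two different trees at
their roots. In each of them it must descend to a bottom vertex before
it can use a link. So its length is at least $2h+1$, which is $t+1$ for
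even $t$. For odd $t$, no link joins two bottom vertices, so its length
is at least $2h+2=t+1$.

Lemma \ref{lem-graphcode} now gives the codes, and Theorem
\ref{thm-bound} shows that their length is minimum.
\end{IEEEproof}

\section{Codes of Optimal Rate and Graphs of Large Girth}
We now show that when \eqref{eq-rate} holds with equality, the graph in
Lemma \ref{lem-graphcode} cannot be avoided. This section concerns
SLRCs in the sense of Definition \ref{def-slrc}.

\begin{thm}\label{thm-eq}
Let $r\geq2$, $t\geq3$, $k>0$ and $n=(1+\sigma_t)k$. The following are
equivalent.
\begin{itemize}
\item[1)] There is an $(n,k,r,t)$-SLRC over some alphabet.
\item[2)] There is a graph of girth at least $t+1$ with $n$ edges and
$n-k+1$ vertices, in which all vertices except possibly one have degree
$r+1$.
\item[3)] There is a linear $(n,k,r,t)$-SLRC over every finite field.
\end{itemize}
\end{thm}

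The assumption $t\geq3$ is needed: for $t=2$, an $[r+2,r,3]$ MDS code
has optimal rate, but there is no graph as in 2).

Lemma \ref{lem-graphcode} shows that 2) implies 3), and clearly 3)
implies 1). So let $\mathcal C$ be an $(n,k,r,t)$-SLRC with
$n=(1+\sigma_t)k$, and let $G$ be a minimal repair graph of it, with
source set $S$ and $m$ inner symbols. By Lemmas \ref{lem-mrg} and
\ref{lem-count},
$$n=|S|+m\geq(1+\sigma_t)|S|\geq(1+\sigma_t)k=n.$$
Hence $|S|=k$, the restriction map $\mathcal C\to Q^S$ is a bijection,
and 1)--3) of Lemma \ref{lem-count} hold. The same is true for every
minimal repair graph of $\mathcal C$. In particular,
\begin{align}\label{eq-two}
\text{in any minimal repair graph, each symbol lies in one or two
checks.}
\end{align}

Define a graph $\Gamma$ whose vertices are the checks of $G$ and one
more vertex $\infty$. Its edges are the symbols. A symbol in two checks
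joins these checks, and a symbol in one check joins that check to
$\infty$. Then $\Gamma$ has $n$ edges, $n-k+1$ vertices and no loops,
and every check has degree $r+1$. It remains to bound the girth. We
first show that $\Gamma$ has many cycles of length $t+1$, and then use
them to show that each check can recover any of its symbols.

For a marked check $c$, let $\pi(c)=p(c)$. For an unmarked check $c$,
let $\pi(c)$ be any symbol of $c$. In the latter case $t$ is odd,
$\ell(c)=h+1$, and $\pi(c)$ is not a pivot. So in both cases, by Lemma
\ref{lem-count}, the edge $\pi(c)$ joins $c$ to a check of level
$\ell(c)-1$, or to $\infty$ if $\ell(c)=1$. These edges form a spanning
tree $T$ of $\Gamma$, rooted at $\infty$, in which $c$ has depth
$\ell(c)$. An edge outside $T$ is not a pivot, so it joins checks of
depths $h$ and $h'$.

\begin{lem}\label{lem-cycle}
For every check $c$ and every $v\in c\setminus\{\pi(c)\}$, some cycle
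of length $t+1$ through $\infty$ contains both $v$ and $\pi(c)$.
\end{lem}
\begin{IEEEproof}
Let $f$ be an edge outside $T$, and let $Z_f$ consist of $f$ and the
two paths in $T$ from its ends to $\infty$. The union of the two paths
has as many edges as checks, so $|N(Z_f)|=|Z_f|-1$. By
\eqref{eq-hall}, $|Z_f|\geq t+1=h+h'+1$. Thus the paths share no edge,
and $Z_f$ is a cycle of length $t+1$ through $\infty$.

If $v\notin T$, take $Z_v$. Otherwise, descend in $T$ from $c$ through
$v$ to a leaf of $T$, and take $Z_f$ for an edge $f\notin T$ at that
leaf.
\end{IEEEproof}

\begin{lem}\label{lem-free}
Let $Z$ be a cycle of length $t+1$ through $\infty$, and let
$x\in\mathcal C$. Exactly $q$ codewords agree with $x$ outside $Z$, and
at each coordinate of $Z$ they take every value of $Q$ once.
\end{lem}
\begin{IEEEproof}
Let $s=|Z\cap S|$. Since $|N(Z)|=t$, \eqref{eq-N} gives
$|\Out(Z)|=s-1$. Exactly $q^s$ codewords agree with $x$ on
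$S\setminus Z$. Divide them into classes according to their restriction
to $\overline Z$. If two of them agree on $\Out(Z)$, then they agree on
all of $\overline Z$, by induction along a topological order of $G$. So
there are at most $q^{s-1}$ classes. Distinct codewords differ in at
least $t+1$ positions, so two words of one class differ at every
coordinate of $Z$. Hence each class has at most $q$ words, and
therefore exactly $q$.
\end{IEEEproof}

\begin{lem}\label{lem-sym}
For every check $c$ and every $v\in c$, the set $c\setminus\{v\}$ is a
recovering set of $v$.
\end{lem}
\begin{IEEEproof}
Let $Z$ be a cycle of length $t+1$ through $\infty$ with
$Z\cap c=\{u,v\}$, and suppose that $c\setminus\{u\}$ is a recovering
set of $u$. We claim that $c\setminus\{v\}$ is a recovering set of $v$.
Let $x,y\in\mathcal C$ agree on $c\setminus\{v\}$. By Lemma
\ref{lem-free}, some codeword $z$ agrees with $x$ outside $Z$ and has
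$z_v=y_v$. Then $z$ and $y$ agree on $c\setminus\{u\}$, so
$z_u=y_u=x_u$. By Lemma \ref{lem-free} again, $z=x$. Thus $x_v=y_v$, as
claimed.

If $c=c_i$, the lemma holds for the symbol $i$ by definition. By Lemma
\ref{lem-cycle} and the claim, it then holds for $\pi(c)$, and then for
every symbol of $c$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm-eq}]
Suppose that $\Gamma$ has a cycle, with edge set $E$, of length at most
$t$.

Case 1: the cycle passes through $\infty$. Then $|N(E)|=|E|-1$,
contrary to \eqref{eq-hall}.

Case 2: $E$ consists of two parallel edges between checks. At least one
of them is outside $T$, so the checks have depths $h$ and $h'$. Add to
$E$ the path in $T$ from a check of depth $h$ on the cycle to $\infty$.
This gives $h+2$ symbols that meet only $h+1$ checks. Since $t\geq3$,
we have $h+2\leq t$, contrary to \eqref{eq-hall}.

Case 3: the cycle avoids $\infty$ and $|E|\geq3$. As $\mathcal C$ is an
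SLRC, some $e\in E$ has a recovering set $R\subseteq\overline E$. Let
$c^*$ be a check on the cycle that is not an end of $e$. Merge $c^*$
and $\infty$ into a single root vertex. The resulting graph is
connected, so the path $E\setminus\{e\}$ extends to a spanning tree
$T'$ of it, and $e\notin T'$. For each check $c\neq c^*$, let $\tau(c)$
be the first edge on the path in $T'$ from $c$ to the root. If $c$ is
on the cycle, then $\tau(c)\in E$, and its parent in $T'$ is on the
cycle too.

Define a directed graph $G'$ on $[n]$ by
$$\In(e)=R,\qquad \In(\tau(c))=c\setminus\{\tau(c)\}\quad(c\neq c^*),$$
with all other symbols as sources. By Lemma \ref{lem-sym}, all these
sets are recovering sets. List the symbols in the following order:
\begin{itemize}
\item[i)] the sources;
\item[ii)] the symbols $\tau(c)$ with $c$ off the cycle, by decreasing
depth of $c$ in $T'$;
\item[iii)] the symbol $e$;
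\item[iv)] the symbols $\tau(c)$ with $c$ on the cycle, by decreasing
depth of $c$ in $T'$.
\end{itemize}
An inner in-neighbor of $\tau(c)$ is either $e$ or $\tau(c')$ for a
child $c'$ of $c$. A check off the cycle does not contain $e$ and has
no child on the cycle. Also, $R$ avoids $E$, which contains the symbols
in iii) and iv). So every symbol comes after its in-neighbors, and $G'$
is a repair graph of $\mathcal C$.

It has $(m-1)+1=m$ inner symbols, so it is minimal. But in $G'$ the
symbol $e$ lies in three checks, namely its two ends in $\Gamma$ and
$R\cup\{e\}$. This contradicts \eqref{eq-two}.

So $\Gamma$ has girth at least $t+1$, and 1) implies 2).
\end{IEEEproof}

\begin{cor}\label{cor-plane}
Let $t=5$ and $k=r^3$. An SLRC that meets \eqref{eq-main} with
equality, that is, one of length $(r+1)(r^2+r+1)$, exists over some
alphabet if and only if there is a projective plane of order $r$.
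\end{cor}
\begin{IEEEproof}
Here \eqref{eq-main} reads $n\geq(1+\sigma_5)k=r^3+2r^2+2r+1$. A graph
as in 2) of Theorem \ref{thm-eq} has $2(r^2+r+1)$ vertices, and its
exceptional vertex has degree $2n-(r+1)(n-k)=r+1$. It is classical that
an $(r+1)$-regular graph of girth at least $6$ on $2(r^2+r+1)$ vertices
exists if and only if there is a projective plane of order $r$ (see
\cite{EJ}).
\end{IEEEproof}

For example, there is no projective plane of order $6$ \cite{BR}. So no
$(301,216,6,5)$-SLRC exists over any alphabet, although
\eqref{eq-main} allows these parameters.

\section{Conclusions and Future Work}
We proved a lower bound on the length of sequential locally repairable
codes for all $r\geq2$, $t$ and $k$, which holds without linearity and
under functional repair. It shows that the optimal rate is
$1/(1+\sigma_t)$ in all these models. For $r,t\geq2$ and every
$k\geq6r^t$, the minimum length is $k+\lceil\sigma_tk\rceil$, and it is
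attained by binary linear codes.

Two questions remain. The first is the least $k_0$ such that this
formula holds for all $k\geq k_0$. For SLRCs as in Definition
\ref{def-slrc}, we have shown that
$r^{\lfloor t/2\rfloor}/2<k_0\leq6r^t$. By Theorem \ref{thm-eq},
closing this gap is tied to the problem of finding the smallest graphs
of given degree and girth. The second is whether Theorem \ref{thm-eq}
extends to functional repair, or whether functional repair can reach
the optimal rate at a length where exact repair cannot.

\begin{thebibliography}{99}

\bibitem{Gopalan12}
P. Gopalan, C. Huang, H. Simitci, and S. Yekhanin, ``On the locality of
codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 58, no. 11,
pp. 6925--6934, 2012.

\bibitem{Prakash14}
N. Prakash, V. Lalitha, and P. V. Kumar, ``Codes with locality for two
erasures,'' arXiv:1401.2422, 2014.

\bibitem{SCY}
W. Song, K. Cai, and C. Yuen, ``On sequential locally repairable
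codes,'' arXiv:1610.09767, 2016.

\bibitem{BPK4}
S. B. Balaji, K. P. Prasanth, and P. V. Kumar, ``Binary codes with
locality for four erasures,'' arXiv:1607.02817, 2016.

\bibitem{BKK}
S. B. Balaji, G. R. Kini, and P. V. Kumar, ``A tight rate bound and
matching construction for locally recoverable codes with sequential
recovery from any number of multiple erasures,'' arXiv:1812.02502,
2018. Earlier version: arXiv:1611.08561.

\bibitem{SY}
W. Song and C. Yuen, ``Locally repairable codes with functional repair
and multiple erasure tolerance,'' arXiv:1507.02796, 2015.

\bibitem{BPK3}
S. B. Balaji, K. P. Prasanth, and P. V. Kumar, ``Binary codes with
locality for multiple erasures having short block length,''
arXiv:1601.07122, 2016.

\bibitem{FY}
M. Forbes and S. Yekhanin, ``On the locality of codeword symbols in
non-linear codes,'' \emph{Discrete Math.}, vol. 324, pp. 78--84, 2014.

\bibitem{Baghban}
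A. Baghban, M. Newman, A.-L. Horlemann, and M. Ghiyasvand, ``$q$-ary
sequential locally recoverable codes from the product construction,''
arXiv:2401.07835, 2024.

\bibitem{RMV}
A. S. Rawat, A. Mazumdar, and S. Vishwanath, ``Cooperative local repair
in distributed storage,'' \emph{EURASIP J. Adv. Signal Process.}, 2015.

\bibitem{BKK18}
S. B. Balaji, G. R. Kini, and P. V. Kumar, ``A rate-optimal
construction of codes with sequential recovery with low block length,''
arXiv:1801.06794, 2018.

\bibitem{ES}
P. Erd\H{o}s and H. Sachs, ``Regul\"are Graphen gegebener Taillenweite
mit minimaler Knotenzahl,'' \emph{Wiss. Z. Martin-Luther-Univ.
Halle-Wittenberg Math.-Natur. Reihe}, vol. 12, pp. 251--257, 1963.

\bibitem{EJ}
G. Exoo and R. Jajcay, ``Dynamic cage survey,'' \emph{Electron. J.
Combin.}, Dynamic Survey DS16.

\bibitem{BR}
R. H. Bruck and H. J. Ryser, ``The nonexistence of certain finite
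projective planes,'' \emph{Canad. J. Math.}, vol. 1, pp. 88--93, 1949.

\end{thebibliography}

\end{document}
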